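\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
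\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On the Chern classes of the theta bundles of abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:\CA\to S$ be a projective abelian scheme, with $S$ quasi-projective
over an affine noetherian scheme. Let $\omega$ be the determinant of its Hodge
bundle, let $\CL$ be a symmetric rigidified line bundle on $\CA$ and let $x_i$
be the Chern roots of $\pi_*\CL$. We show that if $\CA$ has a separable
polarisation, then the integral class
$$\sum_i\big(2x_i+c_1(\omega)\big)^n$$
is killed by twice the denominator of the Bernoulli number $B_{2n}$, and that
this constant is optimal for every $n\geq1$. For $n=1$ the constant is $12$,
no separability is needed, and one recovers a theorem of Maillot and R\"ossler.
For every even $n$, the class can have infinite order if there is no separable
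polarisation. The bound is deduced from an identity in $K_0(S)$, which also
bounds the orders of the Chern classes of $\pi_*\CL\otimes\omega^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a scheme $S$, quasi-projective over an affine noetherian scheme, and a
projective abelian scheme $\pi:\CA\to S$ of relative dimension $g$. Write
$E=\pi_*\Omega_{\CA/S}$ for the Hodge bundle and put $\omega=\det E$. Let
$\CL$ be a symmetric rigidified line bundle on $\CA$, let
$V=\pi_*\CL\in K_0(S)$ be its direct image in $K$-theory, and let $d$ be the
rank of $V$. If $\CL$ is relatively ample, which we assume only when we say so,
then $V$ is the class of the vector bundle of theta functions. The following is
known about the line bundle
$\Delta(\CL)=\det(V)^{\otimes2}\otimes\omega^{\otimes d}$
(see \cite[Th.~1.2]{MR}).

\begin{theor}[Maillot--R\"ossler]\label{MRth}
If $\CL$ is relatively ample, then $\Delta(\CL)^{\otimes12}$ is trivial.
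For no $g\geq1$ can the exponent $12$ be lowered.
\end{theor}

This is a statement about the component of degree one of the Chern character of
$V$. Our purpose is to prove the corresponding statement, with its optimal
constant, in every degree.

Chern classes will take values in a graded ring $C^\bullet(S)$. The reader may
take this to be the graded ring of the $\gamma$-filtration of $K_0(S)$ or, if
$S$ is smooth over a field, the integral Chow ring. In both cases
$C^1(S)=\Pic(S)$. For $z\in K_0(S)$, let $s_n(z)\in C^n(S)$ be the sum of the
$n$-th powers of the Chern roots of $z$. It is the integral form of
$n!\,\mathrm{ch}_n(z)$, and $s_0(z)=\rk z$. If $x_i$ are the Chern roots of
$V$, we put
$$
\Delta_n(\CL):=\sum_i\big(2x_i+c_1(\omega)\big)^n
=\sum_{j=0}^n\binom nj2^js_j(V)\,c_1(\omega)^{n-j}\ \in C^n(S).
$$
Thus $\Delta_1(\CL)$ is the class of $\Delta(\CL)$. For $n\geq1$ we define
$$
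a_n:=2\prod_{(p-1)\mid2n}p,\qquad\qquad
b_n:=2\prod_{(p-1)\mid2n}p^{1+v_p(2n)},
$$
where $p$ runs over the primes. By von Staudt's theorems, $a_n$ is twice the
denominator of $B_{2n}$ and $b_n$ is the denominator of $B_{2n}/4n$:
$$
a_n=12,\ 60,\ 84,\ 60,\ 132,\ 5460,\dots\qquad
b_n=24,\ 240,\ 504,\ 480,\ 264,\ 65520,\dots
$$

\begin{theor}\label{main}
Let $n\geq1$.
\begin{itemize}
\item[\rm(a)] If $n=1$, or if $\CA$ has a separable polarisation, then
$a_n\cdot\Delta_n(\CL)=0$.
\item[\rm(b)] For every $g\geq n$, there are data as above, with $S$ smooth over
$\C$, $\dim(\CA/S)=g$ and $\CL$ relatively ample, for which $\Delta_n(\CL)$ has
order exactly $a_n$.
\item[\rm(c)] If $n$ is even and $p$ is any prime, there are data as above, with
$S=\mathbb P^n_{\overline\F_p}$, $\CL$ relatively ample and $d=p$, for which
$\Delta_n(\CL)$ has infinite order.
\end{itemize}
\end{theor}

The polarisation in (a) need not be related to $\CL$, and $d$ need not be
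invertible on $S$. For instance, (a) applies to all the symmetric rigidified
line bundles on a principally polarised abelian scheme, whatever the residue
characteristics are. In odd degree, the odd primes that do not divide $d$ can be
discarded.

\begin{cor}\label{oddcor}
If $n$ is odd and $\CA$ has a separable polarisation, then
$\gcd(a_n,4d)\cdot\Delta_n(\CL)=0$.
\end{cor}

For $n\geq2$, Theorem \ref{main} (a) is a consequence of the first assertion of
the next theorem. The $\psi^k$ are the Adams operations.

\begin{theor}\label{Kth}
Suppose that $\CA$ has a separable polarisation.
\begin{itemize}
\item[\rm(a)] For every $k\geq1$ we have
$\psi^{k^2}(V)\cdot\omega^{(k^2-1)/2}=V$ in $K_0(S)[1/k]$.
\item[\rm(b)] Suppose that $\omega\simeq\eta^{\otimes2}$ for a line bundle
$\eta$, and put $W=V\cdot\eta$. Then $2a_n\cdot s_n(W)=0$ and
$b_n\cdot c_n(W)=0$ for every $n\geq1$.
\item[\rm(c)] The constant $2a_n$ in {\rm(b)} is optimal. The optimal constant
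for $c_n(W)$ is $b_n$ if $n$ is odd, and is $b_n$ or $b_n/2$ if $n$ is even.
\end{itemize}
\end{theor}

We do not decide between the last two values, and we do not determine the best
constant in Theorem \ref{main} (a) for a fixed $g<n$.

That $\Delta(\CL)$ has finite order is the key formula of Moret-Bailly
\cite{MB}. Faltings and Chai \cite[I, Th.~5.1]{FC} showed that $4d^3$ kills it.
Kouvidakis \cite{Ko} obtained the bound $12$ over $\C$, and Polishchuk \cite{Po}
obtained bounds over general bases, including one that depends only on $g$.
After Theorem \ref{MRth}, Tang \cite{Ta} made the trivialisation of
$\Delta(\CL)^{\otimes12}$ compatible with base change. In higher degree, the
Grothendieck--Riemann--Roch computation of van der Geer \cite{vdG} gives the
vanishing of $\Delta_n(\CL)$ in the rational Chow ring in the separable case;
see also Moonen \cite{Mo}. Computations of this kind are carried out in
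\cite{HHL} with $(2g+\dim S+1)!$ inverted. We know of no earlier determination
of the orders of these classes for $n\geq2$. The numbers $b_n$ are familiar from
the study of the Hodge and de Rham bundles \cite{EG,MR2,Top}. Over $\C$, Theorem
\ref{Kth} (a) reflects a Galois symmetry of the Weil representation which
appears in the transformation law of theta functions. Candelori \cite{Ca} has
given an algebraic form of that law for totally symmetric $\CL$, with $2d$
invertible.

We start, as Maillot and R\"ossler do, by combining the Adams--Riemann--Roch
theorem with the theorem of the cube. They then take determinants and appeal to
Polishchuk's isogeny formula and to the bound of Faltings and Chai. We use
neither result and stay in $K_0(S)$. We find that Theorem \ref{Kth} (a) holds on
every projective abelian scheme up to a unit $u_k$ which does not depend on
$\CL$. The Poincar\'e bundle shows that $u_k$ has trivial determinant, and that
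$u_k^2=1$ in the separable case. The longest part of the proof is the passage
from $u_k^2=1$ to $u_k=1$. It rests on a study of the Weil representation of a
Sylow $2$-subgroup of $\Symp_{2r}(\F_p)$ over $\Z[1/p]$.

Section 2 collects what is needed about $K$-theory, Chern classes and Weil
representations. Section 3 contains the proofs of the bounds, followed by the
examples.

\medskip
{\bf Notation and conventions.}
A line bundle on an abelian scheme is \emph{rigidified} if it is trivial along
the zero section, and \emph{symmetric} if it is isomorphic to its pull-back by
$[-1]$. A polarisation is \emph{separable} if its kernel is \'etale. The dual of
$\CA$ is $\CA^t$ and its Hodge bundle is $E^t$. If $G$ is a finite locally free
$S$-scheme, we view $\CO_G$ as a vector bundle on $S$. For an abelian group $M$
and a prime $l$, we put $M_{(l)}=M\otimes\Z_{(l)}$. In the proofs of the
vanishing statements we may and do assume that $S$ is connected.

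\section{Preliminaries}

\subsection{The Adams--Riemann--Roch theorem and torsors}

Let $Y$ be connected and quasi-projective over an affine noetherian scheme, and
let $\Lambda$ be a subring of $\Q$. The elements of rank zero of $K_0(Y)$ are
nilpotent \cite[Exp.~VI, \S6]{SGA6}. This has three consequences for the ring
$K_0(Y)\otimes\Lambda$.
\begin{itemize}
\item[(K1)] An element whose rank lies in $\Lambda^\times$ is invertible.
\item[(K2)] If $m$ is a positive integer in $\Lambda^\times$, each element of
rank one has exactly one $m$-th root of rank one.
\item[(K3)] Pull-back to a finite \'etale cover whose degree lies in
$\Lambda^\times$ is injective. (Use (K1) and the projection formula.)
\end{itemize}
Half-integral powers of line bundles, which occur in Theorem \ref{Kth} (a) for
even $k$, are defined by (K2).

Let $\theta^k$ be Bott's class. It is multiplicative in exact sequences of
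vector bundles, and $\theta^k(J)=1+J+\dots+J^{k-1}$ for a line bundle $J$. For a
vector bundle $F$ on $Y$ we put
$$\rho^k(F):=\theta^k(F)\cdot\det(F)^{(1-k)/2}\in K_0(Y)[1/k].$$
This is a unit by (K1). The determinant $K_0(Y)[1/k]\to\Pic(Y)[1/k]$, written
additively, satisfies $\det(xy)=\rk(y)\det(x)+\rk(x)\det(y)$. Hence the units
with trivial determinant form a group. By the splitting principle and the case of
a line bundle, $\rho^k(F)$ belongs to this group.

\begin{theor}[Adams--Riemann--Roch, {\cite[V, Th.~7.6]{FL}}]\label{ARR}
If $f:X\to S$ is smooth and projective and $x\in K_0(X)$, then
$\psi^k(f_*x)=f_*\big(\theta^k(\Omega_{X/S})^{-1}\psi^k(x)\big)$ in
$K_0(S)[1/k]$.
\end{theor}

The next lemma takes the place of the isogeny formula of \cite{Po}.

\begin{lemma}\label{torsor}
Let $f:X\to S$ and $f':X'\to S$ be smooth and projective. Let $G$ be a finite
locally free $S$-group scheme whose order divides a power of $m$, and let
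$h:X\to X'$ be an $S$-morphism which is a $G$-torsor. Let $\CM$ be a line bundle
on $X'$.
\begin{itemize}
\item[\rm(a)] We have $f_*(h^*\CM)=\CO_G\cdot f'_*\CM$ in $K_0(S)[1/m]$.
\item[\rm(b)] Suppose that $X'=X$, that $\Omega_{X/S}\simeq f^*F$ for a vector
bundle $F$, and that $h^*\CM\simeq\CM^{\otimes m}\otimes f^*J$ for a line bundle
$J$. Then, in $K_0(S)[1/m]$,
$$J\cdot\theta^m(F)\cdot\psi^m(f_*\CM)=\CO_G\cdot f_*\CM.$$
\end{itemize}
\end{lemma}

\begin{proof}
The isomorphism $X\times_{X'}X\simeq X\times_SG$ gives
$h_*\CO_X\otimes h_*\CO_X\simeq h_*\CO_X\otimes f'^*\CO_G$. By (K1) we may
cancel $h_*\CO_X$, so that $h_*\CO_X=f'^*\CO_G$ in $K_0(X')[1/m]$. The
projection formula gives (a). By Theorem \ref{ARR} we have
$\theta^m(F)\psi^m(f_*\CM)=f_*(\CM^{\otimes m})$, so (b) follows from (a).
\end{proof}

\subsection{Chern classes and Bernoulli denominators}

We shall use the following standard rules. The classes $s_n$ are additive, we
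have $c_n(\psi^kz)=k^nc_n(z)$, and
$s_n(zJ)=\sum_j\binom njs_j(z)c_1(J)^{n-j}$ for a line bundle $J$. In particular
\begin{equation}\label{Dn}
\Delta_n(\CL)=s_n\big(\psi^2(V)\cdot\omega\big).
\end{equation}
If $k^ry=0$ in $K_0(S)$, then the total Chern class satisfies $c(y)^{k^r}=1$,
so that $c(y)=1$ after inverting $k$. Hence two elements of $K_0(S)$ which agree
in $K_0(S)[1/k]$ have the same Chern classes in $C^\bullet(S)[1/k]$.

\begin{lemma}\label{bern}
Let $z\in K_0(S)$ satisfy $\psi^{k^2}(z)=z$ in $K_0(S)[1/k]$ for all odd $k$,
and let $n\geq1$. Then $b_n$ kills every integral polynomial in the Chern
classes of $z$ which is homogeneous of degree $n$, and $2a_n$ kills $s_n(z)$.
\end{lemma}

\begin{proof}
Fix a prime $l$. Let $k=3$ if $l=2$, and let $k$ be an odd primitive root modulo
$l^2$ otherwise. Then $v_l(k^{2n}-1)=v_l(b_n)$. A polynomial as in the statement
is multiplied by $k^{2n}$ when $z$ is replaced by $\psi^{k^2}(z)$. It is
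therefore killed by $k^{2n}-1$ in $C^n(S)_{(l)}$. This proves the first
assertion.

Now write $\sum_i(-1)^ic_i(z)t^i=\prod_{m\geq1}(1-w_mt^m)$. Each $w_m$ is an
integral polynomial in the $c_i(z)$, homogeneous of degree $m$. Logarithmic
differentiation gives $s_n(z)=\sum_{m\mid n}m\,w_m^{n/m}$. The second assertion
follows, because $b_m$ divides $2a_nm$ whenever $m$ divides $n$.
\end{proof}

\begin{remark}
This way of producing Bernoulli denominators is classical. See Adams \cite{Ad},
Grothendieck \cite{Gr}, Fulton and MacPherson \cite{FM}, and also \cite{MR2}.
\end{remark}

\subsection{A $2$-adic property of Weil representations}

Let $K$ be a finite \'etale commutative $S$-group scheme whose order is odd and
invertible on $S$, and let $e:K\times K\to\Gm$ be a perfect alternating pairing.
Let $\CH(K)$ be the $\CO_S$-algebra which, \'etale locally, has a basis
$([x])_{x\in K}$ with
$$[x]\cdot[y]=e(x/2,y)\,[x+y].$$
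It is an Azumaya algebra. It is functorial for isomorphisms of pairs $(K,e)$,
and it takes orthogonal sums to tensor products.

\begin{prop}\label{weil}
Suppose that $K$ is killed by a squarefree integer. After replacing $S$ by a
finite \'etale cover of odd degree, there is a vector bundle $U_0$ such that
$\End(U_0)\simeq\CH(K)$ and such that $\psi^k(U_0)=U_0$ in $K_0(S)_{(2)}$ for
all odd $k$.
\end{prop}

Over a field this would be a computation with characters. In mixed
characteristic, class groups have to be controlled as well.

\begin{proof}
Since $K$ is the orthogonal sum of its primary parts, we may suppose that $K$
has order $p^{2r}>1$ and is killed by the odd prime $p$. Then $S$ is a scheme
over $B:=\Z[1/p]$. Fix an odd $k$.

For a flat affine $B$-group scheme $G$, let $R_B(G)$ be the Grothendieck ring of
representations of $G$ on finite free $B$-modules, and use similar notation
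after base change. We recall two facts from \cite[\S2]{Se}. First, $R_B(G)$ is
also the Grothendieck group of all the $G$-modules of finite type over $B$.
Secondly, if $B'$ is a localisation of $B$, then the kernel of
$R_B(G)\to R_{B'}(G)$ is generated by the images of the groups $R_{\F_q}(G)$,
where $q$ runs over the primes of $B$ that become invertible in $B'$. If $M$ is
a representation over $B$, the class of $M/qM$ in $R_B(G)$ is $[M]-[qM]=0$.
Therefore:
\begin{itemize}
\item[$(*)$] a prime $q$ for which the reduction map $R_B(G)\to R_{\F_q}(G)$ is
surjective contributes nothing to this kernel.
\end{itemize}
Call a representation $M$ \emph{good} if $\psi^k(M)=M$ in $R_B(G)_{(2)}$.

\smallskip
\emph{Step 1: a model of rank two.}
Write each $a\in\F_p^\times=\Gal(B[\zeta_p]/B)$ as $a=b^2\epsilon$, where $b$
has odd order and the order of $\epsilon$ is a power of $2$. Let $K_1$ be the
finite \'etale $B$-group scheme given by $\F_p^2$, with $a$ acting by
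$\mathrm{diag}(b,b\epsilon)$. This matrix has determinant $a$, so the
determinant defines a perfect alternating pairing $K_1\times K_1\to\mu_p$. The
coordinate axes give a decomposition $K_1=H\times H^D$, where $H^D$ is the
Cartier dual of $H$. Letting $H$ act on $\CO_H$ by translations and $H^D$ by
multiplications, we get $\CH(K_1)\simeq\End(\CO_H)$.

Choose a Sylow $2$-subgroup of $\GL_2(\F_p)$ that contains all the matrices
$\mathrm{diag}(1,\epsilon)$. Its intersection $Q$ with $\SL_2(\F_p)$ is a Sylow
$2$-subgroup of $\SL_2(\F_p)$, hence a generalised quaternion group. The Galois
group acts on the geometric points of $\Symp(K_1)$ through conjugation by the
$\mathrm{diag}(1,\epsilon)$. So $Q$ defines a finite \'etale subgroup scheme
$G_1\subset\Symp(K_1)$. Its action on $\CH(K_1)$ is a homomorphism
$G_1\to\PGL(\CO_H)$. This lifts uniquely to $\SL(\CO_H)$, because a central
extension of a $2$-group by a group of order $p$ has a unique splitting. Let
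$U_1$ be the resulting representation of $G_1$ over $B$.

\smallskip
\emph{Step 2: $U_1$ is good.}
The group scheme $G_1$ becomes constant over $\Q(\zeta_p)$, so the character of
$U_1$ takes its values in this field. The values are also sums of roots of unity
of $2$-power order. Hence they are rational, and the character takes the same
value at $\gamma$ and at $\gamma^k$. This means that $\psi^k(U_1)=U_1$ in
$R_\Q(G_1)$. It remains to show that the kernel of $R_B(G_1)\to R_\Q(G_1)$ is
finite of odd order.

The only simple representation of $G_1$ over $\F_2$ is the trivial one. By $(*)$
we may therefore replace $B$ by $B[1/2]$. Over $B[1/2]$ the group algebra
$\CO_{G_1}^\vee$ is separable, so it is a product of maximal orders in simple
$\Q$-algebras. By the theorems of Eichler and Swan \cite[\S\S35--36]{Re}, the
kernel in question is a quotient of the product of the narrow class groups of
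the centres of these algebras.

The centres are the fields of definition of the irreducible characters of $Q$,
where the Galois group acts both on $Q$ and on the values.
\begin{itemize}
\item The four linear characters have values $\pm1$. They are permuted through a
$2$-subgroup of $\GL_2(\F_2)$, so they are defined over $\Q$ or over the
quadratic subfield of $\Q(\zeta_p)$.
\item If $|Q|=8$, the remaining character is defined over $\Q$.
\item If $|Q|>8$, the remaining characters are induced from the unique cyclic
subgroup $\langle\gamma\rangle$ of index two. Conjugation by
$\mathrm{diag}(1,\epsilon)$ preserves eigenvalues, so it sends $\gamma$ to
$\gamma^{\pm1}$ and fixes these characters. Their fields of definition are thus
their fields of values, which are of the form
$\Q(\zeta_{2^j}+\zeta_{2^j}^{-1})$.
\end{itemize}
Each of these fields is a cyclic extension of $\Q$ of $2$-power degree, ramified
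at no more than one finite prime. Such a field has odd narrow class number
(Gauss, Weber). Indeed, it would otherwise have a quadratic extension which is
unramified at the finite primes and Galois over $\Q$, hence abelian over $\Q$.
An inertia field in that extension would be a non-trivial extension of $\Q$
unramified at every finite prime. So $U_1$ is good.

\smallskip
\emph{Step 3: wreath products.}
For $G$ as above, put $G^\sharp=(G\times G)\rtimes\Z/2$. For a representation
$M$ of $G$, let $P(M)=M\boxtimes M$, with the generator $s$ of $\Z/2$ exchanging
the factors. An exact sequence $0\to M'\to M\to M''\to0$ gives a filtration of
$P(M)$ with quotients $P(M')$, $\Ind(M'\boxtimes M'')$ and $P(M'')$. Hence $P$
extends to a map $R_B(G)\to R_B(G^\sharp)$ such that
\begin{equation}\label{power}
P(x+y)=P(x)+P(y)+\Ind(x\boxtimes y).
\end{equation}
This is Atiyah's external power operation \cite{At}. It commutes with
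restriction along homomorphisms of groups and with base change.

We claim that $\psi^k(P(M))=P(\psi^k(M))$. It suffices to treat the standard
representation of $G=\GL_m$. Over $\Q$ we compare characters. The character of
$P(x)$ takes the value $x(\gamma)x(\gamma')$ at $(\gamma,\gamma')$ and the value
$x(\gamma\gamma')$ at $(\gamma,\gamma')s$. Each element outside $G\times G$ is
conjugate to some $(\gamma,1)s$, whose $k$-th power is
$(\gamma^{(k+1)/2},\gamma^{(k-1)/2})s$. So the claim holds in $R_\Q(G^\sharp)$.

Next, every simple representation of $G^\sharp$ over $\F_q$ is a quotient of
$\Ind(M_1\boxtimes M_2)$, for some simple representations $M_1,M_2$ of $\GL_m$
(these are absolutely simple). It is therefore one of
$\Ind(M_1\boxtimes M_2)$, $P(M_1)$ and $P(M_1)\otimes\mathrm{sign}$. The classes
of the $M_i$ lift to $R_B(\GL_m)$ by \cite[\S3.7]{Se}. Thus
$R_B(G^\sharp)\to R_{\F_q}(G^\sharp)$ is surjective for every prime $q$ of $B$.
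By $(*)$, the map $R_B(G^\sharp)\to R_\Q(G^\sharp)$ is injective, and the claim
follows.

Suppose now that $M$ is good, so that $y=\psi^k(M)-M$ is killed by an odd
integer $t$. By \eqref{power},
$$0=P(ty)=tP(y)+\binom t2\Ind(y\boxtimes y)=tP(y).$$
Hence $t$ kills $\psi^k(P(M))-P(M)=P(y)+\Ind(M\boxtimes y)$, and $P(M)$ is good.

\smallskip
\emph{Step 4: conclusion.}
When $j$ is a power of $2$, put $G_{2j}=G_j^\sharp$ and $U_{2j}=P(U_j)$. Write
$r$ as a sum of distinct powers of $2$. Let $G_r$ be the product of the
corresponding groups $G_j$, and let $U_r$ be the external tensor product of the
corresponding $U_j$. Then $U_r$ is good, $G_r$ is a subgroup scheme of
$\Symp(K_1^r)$, and there is a $G_r$-equivariant isomorphism
$\End(U_r)\simeq\CH(K_1^r)$. The index of $G_r$ is odd, because
$$
v_2\big(|\Symp_{2r}(\F_p)|\big)=\sum_{i=1}^rv_2(p^{2i}-1)
=r\,v_2(p^2-1)+v_2(r!)=v_2(|G_r|).
$$
The scheme $\Isom(K_1^r,K)$ of symplectic isomorphisms is a torsor under
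$\Symp(K_1^r)$. Its quotient by $G_r$ is a finite \'etale cover of $S$ of odd
degree. Over this cover, $K$ is the twist of $K_1^r$ by a $G_r$-torsor. We take
for $U_0$ the twist of $U_r$ by the same torsor. Twisting is an exact functor
that commutes with tensor products and exterior powers, so $U_0$ has the
required properties.
\end{proof}

\section{The proof}

\subsection{A formula without separability hypothesis}

For $k\geq1$, put
$$u_k:=\rho^k(E)\,\rho^k(E^t)\,\rho^{k^2}(E)^{-1}\in K_0(S)[1/k].$$
This element has rank one and trivial determinant.

\begin{prop}\label{general}
For every projective abelian scheme $\CA/S$ and every symmetric rigidified
$\CL$, the following identities hold in $K_0(S)[1/k]$:
\begin{align}
\CO_{\CA[k]}&=\rho^k(E)\,\rho^k(E^t),\label{tors}\\
\psi^{k^2}(V)\cdot\omega^{(k^2-1)/2}&=u_k\cdot V,\label{mainid}\\
u_k^2&=\rho^{k^2}(E^t)\,\rho^{k^2}(E)^{-1}.\label{square}
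\end{align}
\end{prop}

\begin{proof}
Let $\CP$ be the Poincar\'e bundle on $\CA\times_S\CA^t$. We have
$\det E^t\simeq\omega$, and the direct image of $\CP$ in $K_0(S)$ is
$(-1)^g\omega^{-1}$ (see \cite[Cor.~27.230]{GW}). Moreover
$([k]\times1)^*\CP\simeq\CP^{\otimes k}$. Lemma \ref{torsor} (b), applied to
$h=[k]\times1$, gives
$$\theta^k(E)\,\theta^k(E^t)\,\omega^{-k}=\CO_{\CA[k]}\cdot\omega^{-1},$$
which is \eqref{tors}. Using $1\times[k]$ instead, we see that
$\CO_{\CA^t[k]}=\CO_{\CA[k]}$. Using $[k]\times[k]$ and $m=k^2$, we get
$$\rho^{k^2}(E)\,\rho^{k^2}(E^t)=\CO_{\CA[k]}\cdot\CO_{\CA^t[k]}
=\big(\rho^k(E)\,\rho^k(E^t)\big)^2,$$
which is \eqref{square}.

Finally, $[k]^*\CL\simeq\CL^{\otimes k^2}$ by the theorem of the cube. The lemma
applied to $h=[k]$ gives
$\theta^{k^2}(E)\,\psi^{k^2}(V)=\CO_{\CA[k]}\cdot V$. In view of \eqref{tors},
this is \eqref{mainid}.
\end{proof}

Taking determinants in \eqref{mainid}, we find that
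$\frac{k^2-1}2\Delta_1(\CL)=0$ in $\Pic(S)[1/k]$. The values $k=2$ and $k=3$
show that $12\Delta_1(\CL)$ is killed both by a power of $2$ and by a power of
$3$. This proves Theorem \ref{main} (a) for $n=1$.

\begin{remark}
The Adams--Riemann--Roch theorem is already combined with the Poincar\'e bundle
in \cite{MR3}. With rational coefficients, \eqref{tors} amounts to the
triviality of the Todd class of the de Rham bundle, which is proved in
\cite{Mo}.
\end{remark}

\subsection{The identity $\psi^{k^2}(V)\cdot\omega^{(k^2-1)/2}=V$}

We now prove Theorem \ref{Kth} (a). Let $\lambda:\CA\to\CA^t$ be a separable
polarisation. By \eqref{mainid}, it suffices to show that $u_k=1$ in
$K_0(S)_{(l)}$ for every prime $l\nmid k$.

The isogeny $\lambda$ is \'etale, so $E^t\simeq E$. Thus $u_k$ depends only on
$E$, and $u_k^2=1$ by \eqref{square}. If $l$ is odd, (K2) gives $u_k=1$. From
now on $l=2$ and $k$ is odd. By (K3) we are free to replace $S$ by a connected
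finite \'etale cover of odd degree.

\smallskip
\emph{Step 1: reduction of the polarisation.}
The kernel $K$ of $\lambda$ carries a perfect alternating pairing $e$, the
commutator pairing. Since $K$ is \'etale and self-dual, its order is invertible
on $S$. After a cover of odd degree, the monodromy group of $K$ is a $2$-group.

Let $I$ be a maximal isotropic finite \'etale subgroup scheme of $K$. Then
$\lambda$ descends to a polarisation of $\CA/I$ with kernel $I^\perp/I$ (see
\cite[\S23]{Mu}), and $\CA/I$ has the same Hodge bundle as $\CA$. So we may
suppose that $K$ has no non-zero isotropic finite \'etale subgroup scheme.
The order of $K$ is then odd, since otherwise the monodromy would fix a point of
order $2$. Also, $K$ is killed by a squarefree integer: if its $p$-primary part
$K_p$ had exponent $p^j$ with $j\geq2$, then $p^{j-1}K_p$ would be isotropic.
We write $|K|=\delta^2$.

\smallskip
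\emph{Step 2: a line bundle on a torsor.}
The polarisation $\lambda$ need not come from a symmetric line bundle on $\CA$,
so we pass to a torsor under $\CA$. Let $T$ be the fppf sheaf of symmetric
rigidified line bundles that induce $\lambda$. It is a torsor under $\CA^t[2]$.
Indeed, all the rigidified line bundles that induce $\lambda$ form an
$\CA^t$-torsor, and $T$ is the fibre over $0$ of the map
$\CN\mapsto\CN\otimes[-1]^*\CN^{-1}$ from this torsor to $\CA^t$, which is
equivariant with respect to $[2]$.

Since $\delta$ is odd, $\lambda$ identifies $\CA[2]$ with $\CA^t[2]$. So $T$ is
also a torsor under $\CA[2]$, acting by translations. Let $f:X\to S$ be the
quotient of $\CA\times_ST$ by the free action
$a\cdot(x,\CN)=(x-a,t_a^*\CN)$ of $\CA[2]$. It is an $\CA$-torsor, and hence
$\Omega_{X/S}\simeq f^*E$. Each local section $\CN$ of $T$ identifies $X$ with
$\CA$ and so gives a line bundle on $X$, locally over $S$. The classes of these
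line bundles glue to a section $\xi$ of the relative Picard sheaf $\Pic_{X/S}$.

The section $4^g\xi$ comes from a line bundle on $X$, namely the norm along
$X\times_ST\to X$ of the tautological bundle. So does $\delta\xi$, because
$\CN^{\otimes\delta}\otimes f^*\det(f_*\CN)^{-1}$ is canonically independent of
the local representative $\CN$ of $\xi$. As $\delta$ is odd, $\xi$ itself comes
from a line bundle $\CM$ on $X$. It is relatively ample, and $U:=f_*\CM$ is a
vector bundle of rank $\delta$.

For every odd integer $j$, the map $[j]\times1$ commutes with the action of
$\CA[2]$. It descends to an $\CA[j]$-torsor $[j]_X:X\to X$, and
$[j]_X^*\xi=j^2\xi$. Thus $[k]_X^*\CM\simeq\CM^{\otimes k^2}\otimes f^*J$ for a
line bundle $J$ on $S$. Lemma \ref{torsor} (b) and \eqref{tors} give
\begin{equation}\label{Uid}
J\cdot\omega^{(k^2-1)/2}\cdot\psi^{k^2}(U)=u_k\cdot U.
\end{equation}

\smallskip
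\emph{Step 3: the theta group.}
Let $\mathcal G$ be the group of automorphisms of $\CM$ that cover a translation
of $X$. It is a central extension of $K$ by $\Gm$ with commutator pairing $e$,
and it acts on $U$, with $\Gm$ acting by scalars \cite[\S23]{Mu}. Locally on
$S$, the map $[-1]_X$ lifts to $\CM$, uniquely up to a scalar. Conjugation by
such a lift is an automorphism $\iota$ of $\mathcal G$, which is the identity on
$\Gm$ and induces $-1$ on $K$.

For $x\in K$, put $\sigma(x)=z\,\iota(z)^{-1}$, where $z$ is a lift of $x/2$.
This is a lift of $x$ and it does not depend on $z$. Since $\iota(z)^{-1}$ lifts
$x/2$, we have
$$\sigma(x)\sigma(y)=e(x/2,y)\,z\,\sigma(y)\,\iota(z)^{-1}
=e(x/2,y)\,\sigma(x+y).$$
Hence $\sigma$ defines a homomorphism of algebras $\CH(K)\to\End(U)$. It is an
isomorphism, as both sides are Azumaya algebras of rank $\delta^2$.

Pass to a further cover of odd degree and let $U_0$ be as in Proposition
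\ref{weil}. Then $\End(U)\simeq\End(U_0)$, so that $U\simeq U_0\otimes J'$ for a
line bundle $J'$. The class of $U_0$ in $K_0(S)_{(2)}$ is invertible and fixed
by $\psi^{k^2}$. So \eqref{Uid} shows that $u_k$ is the class of the line bundle
$J\otimes\omega^{(k^2-1)/2}\otimes J'^{\,k^2-1}$. The determinant of $u_k$
vanishes in $\Pic(S)_{(2)}$, so this line bundle has odd order. By (K2) we
conclude that $u_k=1$ in $K_0(S)_{(2)}$. This proves Theorem \ref{Kth} (a).

\begin{remark}
At the odd primes, separability was used only through the equality $E=E^t$ in
$K_0(S)$. At the prime $2$, a comparison between the class $\theta^5$ and
representations of $\Symp_{2g}(\F_5)$ appears in \cite{Top}, for principally
polarised abelian schemes and in connection with $c_g(E)$.
\end{remark}

\subsection{The relation $a_n\cdot\Delta_n(\CL)=0$}

We keep the separability hypothesis. In the situation of Theorem \ref{Kth} (b),
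the identity just proved reads $\psi^{k^2}(W)=W$ for odd $k$. So Theorem
\ref{Kth} (b) follows from Lemma \ref{bern}.

We turn to Theorem \ref{main} (a). Put $D=\psi^2(V)\cdot\omega$. Applying
$\psi^2$ to Theorem \ref{Kth} (a), we get $\psi^{k^2}(D)=D$ in $K_0(S)[1/k]$ for
odd $k$. By \eqref{Dn} and Lemma \ref{bern}, we have $2a_n\Delta_n(\CL)=0$. It
remains to show that $4\Delta_n(\CL)=0$ in $C^n(S)_{(2)}$. The polynomial
$$
q(x,y)=\frac{(2x+y)^n-y^n}{2n}
=\sum_{j=1}^n\binom{n-1}{j-1}\frac{2^{j-1}}j\,x^jy^{n-j}
$$
has coefficients in $\Z_{(2)}$ and satisfies
$$q(9x+4y,y)-q(x,y)=\frac{9^n-1}{2n}\,(2x+y)^n.$$
For $z\in K_0(S)$, let $q(z)\in C^n(S)_{(2)}$ be obtained from $q$ by replacing
$x^jy^{n-j}$ with $s_j(z)c_1(\omega)^{n-j}$. The last identity and Theorem
\ref{Kth} (a) for $k=3$ give
$$\frac{9^n-1}{2n}\,\Delta_n(\CL)=q\big(\psi^9(V)\,\omega^4\big)-q(V)=0.$$
Since $v_2(9^n-1)=3+v_2(n)$, the coefficient on the left is $4$ times a unit of
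$\Z_{(2)}$. This completes the proof of Theorem \ref{main} (a).

\begin{proof}[Proof of Corollary \ref{oddcor}]
Let $l$ be an odd prime that does not divide $d$. We must show that
$\Delta_n(\CL)=0$ in $C^n(S)_{(l)}$. Choose coprime integers $a,b$ such that
$k=a^2+b^2\equiv-1\pmod l$. As in \cite[\S2]{Po}, consider the isogeny
$h(x,y)=(ax+by,-bx+ay)$ of $\CA\times_S\CA$. Its kernel is isomorphic to
$\CA[k]$, and $h^*(\CL\boxtimes\CL)\simeq(\CL\boxtimes\CL)^{\otimes k}$. Lemma
\ref{torsor} (b), the K\"unneth formula and \eqref{tors} give
$\theta^k(E)^2\psi^k(V)^2=\rho^k(E)^2V^2$, that is,
$$\psi^k(V^2\omega)=V^2\omega.$$
Applying $\psi^2$, we get $\psi^k(D)^2=D^2$. As $D$ is invertible in
$K_0(S)_{(l)}$, (K2) shows that $\psi^k(D)=D$ in this ring. Thus
$(k^n-1)\Delta_n(\CL)=0$ in $C^n(S)_{(l)}$. For odd $n$ we have
$k^n-1\equiv-2\pmod l$, and the corollary follows.
\end{proof}

\subsection{Sharpness}

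Here we prove Theorem \ref{main} (b) and Theorem \ref{Kth} (c). We work over
$\C$, where every polarisation is separable, and we fix $n\geq1$.

Let $G=\mu_N$ act on $Y=\mathbb A^{n+1}\setminus\{0\}$ by homotheties and put
$S_N=Y/G$. This is the complement of the zero section in a line bundle of degree
$-N$ on $\mathbb P^n$. Its Chow ring is therefore $\Z[x]/(Nx,x^{n+1})$. Its
Grothendieck ring is $\Z[y]/((1+y)^N-1,y^{n+1})$, and the $\gamma$-filtration is
given by the powers of $(y)$. Representations of $G$ give vector bundles on
$S_N$. For either choice of $C^\bullet$, the group $C^n(S_N)$ is cyclic of order
$N$, generated by $c_1(\chi)^n$ for any faithful character $\chi$.

Suppose that $G$ acts on an abelian variety $A_0$, preserving the origin and the
isomorphism class of a symmetric ample line bundle $L_0$. We always give $L_0$
the unique linearisation which is trivial on the fibre at the origin. Then
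$\CA=(A_0\times Y)/G$ is an abelian scheme over $S_N$, with a symmetric,
rigidified, relatively ample line bundle $\CL$. The bundles $V$ and $\omega$
come from the representations $H^0(A_0,L_0)$ and $\det H^0(A_0,\Omega^1)$. We
may multiply $A_0$ by an elliptic curve with trivial action, carrying a
symmetric line bundle of degree $m\geq1$. This raises $g$ by one, leaves
$\omega$ unchanged and replaces $V$ by $mV$.

\begin{lemma}\label{ell}
There are data over $S_4$, with $g=d=1$, such that $\Delta_n(\CL)$ has order
$4$. There are data over $S_8$, with a square root of $\omega$, such that
$s_n(W)$ and $c_n(nW)$ have order $8$.
\end{lemma}

\begin{proof}
Let $\mu_4$ act on $A_0=\C/\Z[i]$ and let $L_0=\CO(0)$. For the natural
linearisation, the fibre of $L_0$ at the origin is $\omega^{-1}$. For ours, we
therefore have $V=\omega$. This character is faithful, and
$\Delta_n(\CL)=(3c_1(\omega))^n$. If we let $\mu_8$ act through its quotient
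$\mu_4$, then $\omega=\eta^2$ for a faithful character $\eta$, and $W=\eta^3$.
\end{proof}

\begin{lemma}\label{hyper}
Let $N$ be a power of an odd prime, with $N\geq3$, or a power of $2$, with
$N\geq8$. Put $N'=N$ in the first case and $N'=N/2$ in the second. There are
data over $S_N$, with $g=\lfloor(N-1)/2\rfloor$ and with a square root of
$\omega$, such that
$$W=\beta\cdot\sum_{j=0}^{N'-1}\chi^{j^2}.$$
Here $\chi$ is a faithful character, and $\beta$ is a character which is trivial
if $N$ is odd.
\end{lemma}

\begin{proof}
Let $Z$ be the smooth projective curve $y^2=x^N+1$, of genus $g$, with $G$
acting by multiplication on $x$. The points $P_\pm=(0,\pm1)$ are fixed, and $G$
acts on the two tangent lines by the same faithful character $\tau$. There is an
invariant theta characteristic $\kappa$, namely $(g-1)\infty$ if $N$ is odd and
$\frac{g-1}2(P_++P_-)$ if $N$ is even. It defines an invariant symmetric theta
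line bundle $\Theta$ on the Jacobian $A_1$ of $Z$. The point $\xi=[P_+-P_-]$ of
$A_1$ is fixed by $G$. Let $\chi^{-1}$ be the character by which $G$ acts on the
fibre $\Theta_\xi$.

The map $Z\to A_1$, $P\mapsto[P-P_-]$, is equivariant. By Riemann's theorem it
pulls $\Theta$ back to $\kappa(P_-)$, and hence $\Theta^{\otimes2}$ to
$\Omega_Z(2P_-)$. For a linearised line bundle on $Z$, the ratio of the
characters on the fibres at $P_+$ and $P_-$ does not depend on the
linearisation. For $\Omega_Z(2P_-)$ this ratio is $\tau^{-2}$. So
$\chi^2=\tau^2$, and $\chi$ is faithful.

The function $(y-1)/(y+1)=(y-1)^2/x^N$ has divisor $N(P_+-P_-)$, and it is a
square if $N$ is even. Hence $N'\xi=0$. Since
$[j]^*\Theta\simeq\Theta^{\otimes j^2}$, the character of $\Theta_{j\xi}$ is
$\chi^{-j^2}$. If $j\xi=0$, then $\chi^{j^2}=1$ and $\chi^{(j+1)^2}=\chi$, so
that $\chi^{2j}=1$. Thus $\xi$ has order exactly $N'$.

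Identify $A_1$ with its dual by means of $\Theta$. Let $\alpha:A_0\to A_1$ be
the dual of $A_1\to A_1/\langle\xi\rangle$ and put $L_0=\alpha^*\Theta$. The
group $G$ acts on $A_0$ and fixes $\ker\alpha$ pointwise. So it preserves each
summand in the decomposition
$\alpha_*L_0\simeq\bigoplus_{j=0}^{N'-1}t_{j\xi}^*\Theta$ under $\ker\alpha$.
It acts trivially on the fibre of each summand at the origin, as one sees by
evaluating at $0\in A_0$. As an equivariant bundle, the $j$-th summand is
therefore $t_{j\xi}^*\Theta\otimes\chi^{j^2}$. Hence
$V=H^0(A_1,\Theta)\cdot\sum_j\chi^{j^2}$.

The character $\omega$ is the same for $A_0$ and $A_1$. The basis $x^idx/y$
($0\leq i<g$) shows that it is $\tau^{-g(g+1)/2}$. It is the square of a
character $\eta$, because $g(g+1)/2$ is even when $8\mid N$. Put
$\beta=H^0(A_1,\Theta)\cdot\eta$. Corollary \ref{oddcor}, applied in degree one
to $(A_1,\Theta)$, shows that $\beta^8=1$. So $\beta=1$ if $N$ is odd.
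\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Let $p$ be an odd prime with $(p-1)\mid2n$. Apply Lemma \ref{hyper} with $N=p$
and put $x=c_1(\chi)$. The relative dimension is $(p-1)/2\leq n$, and
\begin{equation}\label{oddp}
s_n(W)=\sum_{j=0}^{p-1}j^{2n}x^n=-x^n.
\end{equation}
So $\Delta_n(\CL)=2^ns_n(W)$ has order $p$. Lemma \ref{ell} gives an example of
order $4$. Multiplying by elliptic curves with $m=1$, we bring all these
examples to the given dimension $g\geq n$. Over the disjoint union of their
bases, $\Delta_n(\CL)$ has order $a_n$.
\end{proof}

For large $g$ the base can be taken to be connected. Indeed, take the product of
the above examples over the product of their bases. Over a slice parallel to the
base attached to the prime $p$, the class $V$ is multiplied by an integer prime
to $p$. So the order is again $a_n$.

\begin{proof}[Proof of Theorem \ref{Kth} (c)]
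The optimality of $2a_n$ follows from \eqref{oddp} and Lemma \ref{ell}. For the
Chern classes we treat one prime at a time. Recall that if $W$ occurs in an
example, then so does $mW$ for every $m\geq1$.

Let $p$ be odd with $(p-1)\mid2n$. Take $N=p^{1+v_p(n)}$, which is the $p$-part
of $b_n$, in Lemma \ref{hyper}. Put $h=p^{v_p(n)}(p-1)/2$, write $n=hr$ and let
$x=c_1(\chi)$. As polynomials in $x$, we have
$$
c(mW)=\prod_{j=0}^{N-1}(1+j^2x)^m\equiv\big(1-(-x)^h\big)^{2m}\pmod p.
$$
Choose $m\geq1$ such that $2m\equiv r$ modulo a power of $p$ larger than $r$.
Then $\binom{2m}r\equiv1\pmod p$, so $c_n(mW)$ has order $N$.

If $n$ is odd, the $2$-part of $b_n$ is $8$, and it is attained by Lemma
\ref{ell}. If $n$ is even, take $N=2^{2+v_2(n)}$, which is the $2$-part of
$b_n/2$, in Lemma \ref{hyper}. Exactly $N/4$ of the characters
$\beta\chi^{j^2}$ are odd powers of $\chi$. For $m=4n/N$ we get
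$c(mW)\equiv(1+x)^n\pmod2$, so $c_n(mW)$ has order $N$.
\end{proof}

\begin{remark}
Detecting torsion classes by means of automorphisms goes back to Mumford
\cite{Mu2}, and is the method of \cite{MR} in degree one. Ekedahl and van der
Geer \cite{EG} apply it in higher degree to the de Rham bundle.
\end{remark}

\subsection{An inseparable example}

It remains to prove Theorem \ref{main} (c). We use a higher-dimensional version
of the supersingular families of Moret-Bailly \cite{MB2}. Let
$S=\mathbb P^n_{\overline\F_p}$ and $x=c_1(\CO(1))$. Let $\CA_1$ be the constant
abelian scheme over $S$ whose fibre is the $(n+1)$-th power of a supersingular
elliptic curve. We identify it with its dual by means of the product theta line
bundle $\Theta$.

The Frobenius kernel of $\CA_1$ is $\alpha_p^{n+1}\times S$, which is also the
Frobenius kernel of the vector group $\mathbb G_a^{n+1}\times S$. It therefore
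contains the Frobenius kernel $H$ of the tautological line subbundle, and
$\CO_H=\bigoplus_{j=0}^{p-1}\CO(j)$. Let $\alpha:\CA\to\CA_1$ be the dual of
$\CA_1\to\CA_1/H$ and put $\CL=\alpha^*\Theta$. The kernel of $\alpha$ is the
Cartier dual of $H$, whose algebra is $\CO_H^\vee$. Since $K_0(S)$ is
torsion-free, Lemma \ref{torsor} (a) gives
$$V=\sum_{j=0}^{p-1}\CO(-j).$$
The group $\Pic(S)$ is torsion-free too, so $\Delta_1(\CL)=0$ by the case $n=1$
of Theorem \ref{main} (a). This forces $c_1(\omega)=(p-1)x$. Hence
$$\Delta_n(\CL)=\sum_{j=0}^{p-1}(p-1-2j)^n\,x^n.$$
For even $n$ this is a non-zero element of $C^n(S)=\Z x^n$, as required.

\end{document}
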